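\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Int}{int}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title{Least area spheres homotopic to embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman, Hass and Scott proved that in a closed orientable irreducible three-manifold, an incompressible least area surface homotopic to a two-sided embedding is embedded or double covers an embedded surface. We settle the corresponding problem for two-spheres. The conclusion holds for every metric on a closed orientable three-manifold if and only if the manifold is prime or is the connected sum of two irreducible manifolds. On all the others it fails for a $C^0$-open set of metrics. We also prove that a least area sphere homotopic to an embedding always lifts to an embedding in the universal cover.
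\end{abstract}

\maketitle

\section*{}

Let $(M,g)$ be a closed, connected, orientable Riemannian three-manifold. By a \emph{least area sphere} we mean a non-constant conformal harmonic map $f:S^2\to M$ such that
$$\Area(f)\leq \Area(f')$$
for every smooth map $f'$ freely homotopic to $f$. Areas are counted with multiplicity. Sacks and Uhlenbeck \cite{SU} showed that least area spheres generate $\pi_2(M)$ as a $\pi_1(M)$-module. Meeks and Yau \cite{MY} proved that a sphere which minimizes area among \emph{all} homotopically non-trivial spheres is an embedding or double covers an embedded projective plane. They obtained the same conclusion for a generating set chosen by successive minimization. In their theorem, the metric selects the homotopy classes.

For surfaces of positive genus the class can be prescribed. Freedman, Hass and Scott \cite[Theorem 5.1]{FHS} proved that if $M$ is irreducible, then a $\pi_1$-injective least area surface homotopic to a two-sided embedding is an embedding or double covers a one-sided embedded surface. Jaco and Rubinstein \cite{JR} developed a combinatorial version of this theory. The theorem of Freedman, Hass and Scott excludes spheres, and so leaves the following question.

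\medskip
\emph{If a least area sphere is homotopic to an embedding, must it be an embedding or a double cover of an embedded projective plane?}
\medskip

The theory of Meeks, Simon and Yau \cite{MSY} does not answer this, since it minimizes over embedded competitors only. As far as we know, the answer was known only for the classes reached by \cite{MY}. Our main result determines the manifolds on which it is always yes.

\begin{theo}\label{main}
For a closed, connected, orientable three-manifold $M$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For every Riemannian metric on $M$, every least area sphere homotopic to an embedding is an embedding or a double cover of an embedded projective plane.
\item $M$ is prime or is the connected sum of two irreducible manifolds.
\end{enumerate}
\end{theo}

The substance of the theorem is that (i) implies (ii). A quantitative form is given in Section \ref{proofmain}. When (ii) fails, we find an embedded sphere $S$ and a non-empty $C^0$-open set of metrics for which the infimum of area over the homotopy class of $S$ is attained, and is strictly smaller than the infimum over the embedded spheres in that class. In particular, minimizing by homotopy and minimizing by isotopy give different values.

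Part of the conclusion of \cite{FHS} nevertheless holds on every manifold.

\begin{theo}\label{cover}
A least area sphere in $(M,g)$ which is homotopic to an embedding lifts to an embedding in the universal cover of $M$.
\end{theo}

Thus all self-intersections come from distinct lifts meeting each other. Theorem \ref{cover} rests on a cut-and-paste statement, Proposition \ref{uncross}: an immersed sphere can be traded for disjoint embedded spheres, in the same homology class modulo $2$, with arbitrarily little increase of area. Its proof uses the tower of Papakyriakopoulos \cite{Papa}, in the two-sheeted form of Shapiro and Whitehead \cite{SW} which is also used in \cite{MY} and \cite{FHS}. At the top of the tower we color the complementary regions black and white, as Calabi and Cao \cite{CC} did for closed geodesics and Song \cite{Song} did for minimal hypersurfaces.

Section \ref{prel} collects the results we quote and outlines the construction. Theorem \ref{main} is proved in Section \ref{proofmain} and Theorem \ref{cover} in Section \ref{universal}. These two sections are independent. Two local constructions are postponed to the Appendix.

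\section{Preliminaries}\label{prel}

Homotopies are free homotopies. A \emph{system of spheres} is a finite, possibly empty, union of disjoint smoothly embedded two-spheres. Corners created by cutting and pasting are always rounded, at an arbitrarily small cost in area.

\subsection{} \textbf{Existence and regularity of least area spheres}

For a map or an embedded sphere $S$ in $M$, let $\cA(S)$ be the infimum of the area over smooth maps homotopic to $S$. Let $\cA_e(S)$ be the infimum over embeddings homotopic to $S$. Neither depends on the orientation of $S$. Let $\cA_0=\cA_0(g)$ be the infimum of the area over all spheres which are not null-homotopic.

\begin{theo}\label{known}
Suppose that $\pi_2(M)\neq 0$.
\begin{enumerate}[label=(\roman*)]
\item {\rm(\cite{SU}, \cite[Theorem 7]{MY})} The number $\cA_0$ is positive and is attained by a least area sphere. Every least area sphere of area $\cA_0$ is an embedding or a double cover of an embedded projective plane.
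\item {\rm(\cite[Lemma 5.4]{SU})} If $S$ is not null-homotopic and $\cA(S)<2\cA_0$, then $S$ is homotopic to a least area sphere.
\end{enumerate}
\end{theo}

The lemma quoted in (ii) says that if the class of $S$ contains no minimizer, then for each $\delta>0$ there are non-trivial classes $S_1,S_2$ with $\cA(S_1)+\cA(S_2)<\cA(S)+\delta$. It is stated for the energy, whose infimum over a homotopy class of spheres equals that of the area.

A least area sphere $f$ has no true branch points \cite{Oss,Gul}. By \cite{GOR} it therefore factors as
\begin{equation}\label{factor}
f=\iota\circ p,
\end{equation}
where $p:S^2\to F$ is a branched covering onto a sphere or a projective plane, and $\iota$ is a minimal immersion \emph{with distinct sheets}. This means that no two disjoint non-empty open subsets of $F$ have the same image. The same holds for a lift of $f$ to a covering space.

\subsection{} \textbf{Surgery}\label{surgery}

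Let $T$ be a system of spheres and $L$ a surface transverse to $T$. Suppose that the closed curves of $T\cap L$ bound disks $D_1,\dots,D_r\subset L$ which are pairwise nested or disjoint and which meet no arc of $T\cap L$. Cut $T$ along these curves, innermost first, and cap off each cut with two parallel copies of the corresponding disk. The result is a system of spheres which meets $L$ in no closed curve. It is homologous to $T$ modulo $2$, and its area is at most
$$\Area(T)+2\sum_i\Area(D_i)$$
up to an arbitrarily small error.

If $T$ is connected, its class in $\pi_2(M)$ is the sum of the classes of the new spheres, for suitable orientations and base paths. So if all the new spheres but one are null-homotopic, then $T$ is homotopic to the remaining one.

\subsection{} \textbf{Outline of the proof of Theorem \ref{main}}

When condition (ii) holds, $M$ contains at most one non-trivial embedded sphere up to isotopy, and Theorem \ref{known} (i) applies. When it fails, there is an embedded sphere $S$ obtained by joining two non-trivial spheres $S_a$ and $S_b$ by a neck along an arc $\lambda$.

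We choose a metric for which area is essentially a weighted number of intersections with three arcs, one of which is $\lambda$. The metric is very large near a certain obstacle. Part of the obstacle is a small ring around $\lambda$, tied to $S_a$ by an arc which first travels around a non-trivial loop of $M$.

Upstairs, a sphere which avoids the obstacle and encloses a lift of $S_a$ must also enclose the attached ring. It must then cross twice the lift of $\lambda$ which passes through that ring. An immersed sphere can do this while keeping its own lift of $\lambda$ inside its neck. An embedded sphere cannot, because it is disjoint from its translates. This produces the gap between $\cA(S)$ and $\cA_e(S)$. The weights are chosen so that $\cA(S)<2\cA_0$, which prevents bubbling.

\section{Proof of Theorem \ref{main}}\label{proofmain}

We will establish the following sharper statement.

\begin{theo}\label{precise}
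Suppose that $M$ is neither prime nor the connected sum of two irreducible manifolds. Then $M$ contains an embedded sphere $S$, not null-homotopic, with the following property. For every $\epsilon\in(0,1/2)$ there is a metric on $M$ such that
$$\cA_0\geq 7,\qquad \cA(S)<13+\epsilon,\qquad \cA_e(S)\geq 14-\epsilon.$$
\end{theo}

Fix such a manifold. By the prime decomposition, either $M=A\# B\# C$ or $M=(S^1\times S^2)\# C$, where none of $A,B,C$ is the three-sphere. By the Poincar\'e conjecture, proved by Perelman (see \cite{MT}), none of them is simply connected.

In both cases $M$ contains a three-sphere with three open balls removed. Call it $X_0$, and call its boundary spheres $S_a,S_b,S_c$. The sphere $S_c$ bounds a punctured copy $C^*$ of $C$. The spheres $S_a$ and $S_b$ either bound punctured copies of $A$ and $B$, or together bound a copy of $S^2\times[0,1]$. Let $S$ be a copy of $S_c$ pushed into $X_0$.

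Choose a properly embedded arc in $C^*$ which closes up in $S_c$ to a non-trivial element of $\pi_1(C)$. Let $\tau\subset C^*$ be a tubular neighborhood of this arc, and put
$$X=X_0\cup\tau.$$
Glue abstract balls $B_a$ and $B_b$ along $S_a$ and $S_b$. This turns $X_0$ into a ball $Q_0$ and $X$ into a solid torus $Q$. We now make three choices.

\begin{itemize}
\item Let $\omega\subset X_0$ be a circle, unknotted in $Q_0$, made of six arcs. Three of them lie in $S_a$, $S_b$ and $S_c\setminus\tau$. The other three are properly embedded in $X_0$: an arc $\lambda$ from $S_a$ to $S_b$, an arc $e_a$ from $S_a$ to $S_c$, and an arc $e_b$ from $S_b$ to $S_c$.
\item Let $\Delta\subset\Int X_0$ be a small disk meeting $\omega$ transversally in a single point, which lies on $\lambda$. Put $\kappa=\partial\Delta$. Then $\omega\cup\kappa$ is a Hopf link in $Q_0$.
\item Let $\sigma\subset X$ be an arc from $S_a$ to $\kappa$ which runs once through $\tau$ and is disjoint from $\omega$. It meets $\partial X\cup\Delta$ only at its endpoints.
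\end{itemize}

The obstacle is the compact set
$$K=(M\setminus\Int X)\cup\sigma\cup\kappa.$$

View the universal cover of $Q$ as $\tilde Q=D^2\times\mathbb R\subset\mathbb R^3$, and let $\tilde X\subset \tilde Q$ be the preimage of $X$. We index lifts by superscripts $j\in\mathbb Z$, so that $B_a^j,B_b^j,\omega^j,\Delta^j$ lie in $Q_0^j$, and so that
$$\sigma^j\text{ joins }B_a^j\text{ to }\kappa^{j+1}.$$
The space $\tilde X$ is simply connected, and $H_2(\tilde X)$ is freely generated by the spheres $\partial B_a^j$ and $\partial B_b^j$. Hence the homotopy class of a sphere in $\Int\tilde X$ is determined by its winding numbers around these balls. A lift of $S$ encloses $B_a^0$ and $B_b^0$ and no other ball.

We need one more embedded sphere. Let $S'\subset\Int X$ be obtained by tubing together copies of $S_a$ and $S_b$, along an arc through $\tau$ which avoids $e_a\cup e_b$, so that a lift of $S'$ encloses $B_a^0$ and $B_b^1$.

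\begin{lemma}\label{tree}
In $M$, the sphere $S$ is not null-homotopic. It is not homotopic to $S_a$, $S_b$ or $S'$, with either orientation.
\end{lemma}

\begin{proof}
Let $\tilde M$ be the universal cover of $M$. Form a graph $\cT$ whose vertices are the components of the preimage of $M\setminus\Int X_0$, and whose edges are the lifts of $e_a$ and $e_b$. Every embedded sphere separates $\tilde M$, so $\cT$ is a tree. Every vertex has degree at least two. A vertex over $C^*$ is adjacent to $|\pi_1(C)|\geq 2$ lifts of $X_0$, and so has degree at least four.

Two distinct ends of $\cT$ are joined by a line in $\cT$. Realize this line as a proper path in $\tilde M$, made of lifts of $e_a$ and $e_b$ and of paths avoiding the preimage of $\Int X$. The intersection number modulo $2$ of this path with a sphere in $\tilde M$ depends only on the homotopy class of the sphere.

Push $S_a$ and $S_b$ slightly into $X_0$. A lift of any of our four spheres then divides the ends of $\cT$ into two non-empty sets, two ends being in the same set exactly when this intersection number is zero. Homotopic lifts give the same partition. In particular $S$ is not null-homotopic. Call a vertex \emph{central} for the partition if it lies both on a line with its two ends in the first set and on a line with its two ends in the second set.

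A lift of $S_a$ or $S_b$ crosses a single edge, so its partition has no central vertex. A lift of $S$ or $S'$ crosses exactly two edges, and these share a vertex $v$ over $C^*$. Since $v$ has degree at least four, it is central, and it is the only central vertex. This distinguishes $S$ from $S_a$ and $S_b$.

For a lift of $S$ or $S'$, the partition of the ends therefore determines $v$, and divides the edges at $v$ into two classes. For $S$, two edges at $v$ which lie in the same lift of $X_0$ always belong to the same class. For $S'$ this is false. Indeed, a lift of $\tau$ joins two different lifts of $X_0$, so the two edges crossed by a lift of $S'$ lie in different lifts of $X_0$. Hence $S$ is not homotopic to $S'$.
\end{proof}

Next we construct a competitor. The complex
$$B_a^0\cup\lambda^0\cup B_b^0\cup\sigma^0\cup\Delta^1\subset\tilde Q$$
collapses to a point, so the boundary of a thin regular neighborhood of it is an embedded sphere. This sphere misses $\partial\tilde X$ and all the lifts of $\sigma\cup\kappa$. It crosses each of $e_a^0$ and $e_b^0$ once and $\lambda^1$ twice, transversally, and it meets no other lift of the three arcs. The only balls it encloses are $B_a^0$ and $B_b^0$. Its projection is therefore an immersion
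$$\varphi:S^2\to M\setminus K$$
homotopic to $S$.

Choose thin disjoint tubes $D^2\times[0,1]$ in $X_0$ around $\lambda$, $e_a$ and $e_b$, avoiding $\sigma\cup\kappa\cup\tau$. We call the arcs $\{q\}\times[0,1]$ of a tube the \emph{parallel copies} of its core. By Claim 1 of the Appendix, there is a metric $g_1$ on $M$ with the following two properties.
\begin{enumerate}[label=(M\arabic*)]
\item $\Area(\varphi)<13+\epsilon$.
\item For every smooth $f:S^2\to M\setminus K$, there are parallel copies of $\lambda,e_a,e_b$, transverse to $f$, whose numbers of preimages $n_\lambda,n_a,n_b$ satisfy
$$n_\lambda+5n_a+6n_b\leq\Area(f).$$
\end{enumerate}

Fix a compact neighborhood $U$ of $K$ with smooth boundary, disjoint from $\varphi(S^2)$. For a large constant $R$, put $g=u^2g_1$, where $u\geq1$ is smooth, equal to $R$ on $U$ and equal to $1$ on $\varphi(S^2)$. Then $g$ also satisfies (M1) and (M2). Areas are measured with $g$ unless we say otherwise.

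\begin{lemma}\label{count}
Let $f:S^2\to M\setminus K$ be smooth and not null-homotopic in $M$.
\begin{enumerate}[label=(\roman*)]
\item $\Area(f)\geq 7$.
\item If $f$ is an embedding and $\Area(f)<14$, then $f$ is homotopic to $S_a$, $S_b$ or $S'$, up to orientation.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $\lambda,e_a,e_b$ by the parallel copies given by (M2), and adjust $\omega$ accordingly. Lift $f$ to $\tilde f:S^2\to\tilde X$. Then $n_\lambda$ is the total number of intersections of $\tilde f$ with the arcs $\lambda^j$, and similarly for $n_a$ and $n_b$.

Let $a_j$ and $b_j$ be the winding numbers of $\tilde f$ around $B_a^j$ and $B_b^j$. They are not all zero. The winding number vanishes on $\partial\tilde Q$. So $\tilde f$ meets $e_a^j$ at least $|a_j|$ times, $e_b^j$ at least $|b_j|$ times, and $\lambda^j$ at least $|a_j-b_j|$ times. We claim moreover that
\begin{equation}\label{link}
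a_j\neq0\quad\Longrightarrow\quad \tilde f\text{ meets }\omega^{j+1}\text{ at least twice}.
\end{equation}
The number of intersections with the closed curve $\omega^{j+1}$ is even. If it is zero, then $\tilde f$ maps into the complement in $S^3=\mathbb R^3\cup\{\infty\}$ of the Hopf link $\omega^{j+1}\cup\kappa^{j+1}$. This complement retracts by deformation onto a torus, so $\tilde f$ is null-homotopic in it. Hence $\tilde f$ has the same winding number around the points of both components of the link. The winding number is $0$ on $\omega^{j+1}$, which meets $\partial\tilde Q$. It is $a_j$ on $\kappa^{j+1}$, because $\tilde f$ misses $\sigma^j$. This proves \eqref{link}.

(i) We have $n_a+n_b\geq1$. If $n_a+n_b\geq2$, then $\Area(f)\geq10$ by (M2). Otherwise exactly one of the numbers $a_j,b_j$, $j\in\mathbb Z$, is non-zero, and $\tilde f$ meets the corresponding arc $\lambda^j$. If this number is $b_j$, then $\Area(f)\geq 6+1$. If it is $a_j$, the two intersections given by \eqref{link} lie on $\lambda^{j+1}$, and $\Area(f)\geq5+3$.

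(ii) The solid torus $Q$ is irreducible, so $f(S^2)$ bounds a ball $\beta\subset Q$. The lifts $\beta^j$ of $\beta$ are pairwise disjoint. If $\beta$ contains just one of $B_a$ and $B_b$, then $f$ is homotopic to $S_a$ or $S_b$. So assume that it contains both. Index its lifts so that $B_a^j\subset\beta^j$, and take $\tilde f$ with image $\partial\beta^0$. There is a unique $k$ with $B_b^k\subset\beta^0$. We must show that $k=1$.

The sphere $\tilde f$ meets $e_a^0$ and $e_b^k$. Since $n_\lambda+5n_a+6n_b\leq13$, we get
$$n_a=n_b=1,\qquad n_\lambda\leq2.$$
Suppose that $k\neq1$. Then $\tilde f$ misses $e_a^1$ and $e_b^1$, so by \eqref{link} it meets $\lambda^1$ twice. It therefore misses $\lambda^0$. As $\lambda^0$ starts on $\partial B_a^0$, it follows that $\lambda^0\subset\beta^0$. Applying a deck transformation gives $\lambda^1\subset\beta^1$. But $\beta^1$ is disjoint from $\partial\beta^0$, so $\tilde f$ misses $\lambda^1$, a contradiction.
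\end{proof}

It remains to deal with spheres which meet the obstacle.

\begin{proof}[Proof of Theorem \ref{precise}]
By Lemma \ref{tree}, $S$ is not null-homotopic. By (M1), $\cA(S)<13+\epsilon$. We show that the other two inequalities hold when $R$ is large. All constants below are independent of $R$.

Let $f_0$ be a least area sphere of area $\cA_0(g)$. Inside $U$ it is minimal for $g_1$ as well. If it meets $K$, the monotonicity formula shows that its part in $U$ has $g_1$-area at least some $c>0$, so that $\cA_0(g)\geq cR^2\geq 7$. If it misses $K$, then $\cA_0(g)\geq7$ by Lemma \ref{count} (i).

Now suppose that $T$ is an embedded sphere homotopic to $S$, with $\Area(T)<14-\epsilon$. The $g_1$-area of $T\cap U$ is less than $14R^{-2}$. Fix a collar of $\partial U$ in $U\setminus K$. By the coarea formula, some level surface $L$ of the collar is transverse to $T$ and meets it in circles of total $g_1$-length $O(R^{-2})$.

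For $R$ large, each of these circles bounds a small disk in $L$, whose $g_1$-area is at most a constant times the square of its $g_1$-length. These disks are pairwise nested or disjoint. Their total $g$-area is
$$R^2\cdot O(R^{-4})=O(R^{-2}).$$
Surgery as in Section \ref{surgery} then gives a system of spheres, disjoint from $L$, of total area less than $14$.

A component of this system which meets $K$ is contained in $U$. Its $g_1$-area is less than $14R^{-2}<\cA_0(g_1)$, so it is null-homotopic. By Lemma \ref{count} (i), at most one of the other components is not null-homotopic. Hence $S$ is homotopic to an embedded sphere in $M\setminus K$ of area less than $14$. This contradicts Lemma \ref{count} (ii) and Lemma \ref{tree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start with a remark. A projective plane embedded in the orientable manifold $M$ is one-sided. The boundaries of its thin tubular neighborhoods are embedded spheres homotopic to its double cover, and their areas converge to that of the double cover. So if $f$ is an embedding or a double cover of an embedded projective plane, then $f$ is homotopic to an embedding and $\Area(f)\geq\cA_e(f)$.

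Suppose that (ii) fails. The metric of Theorem \ref{precise} satisfies
$$\cA(S)<\min\{2\cA_0,\ \cA_e(S)\},$$
and so does every metric sufficiently $C^0$-close to it. For these metrics, Theorem \ref{known} (ii) gives a least area sphere homotopic to $S$. By the remark, no such sphere is an embedding or a double cover of an embedded projective plane. So (i) fails.

Suppose that (ii) holds. If $M$ is irreducible, embedded spheres are null-homotopic and (i) is vacuous. Otherwise there is a sphere $S_0$ which cuts $M$ into $S^2\times[0,1]$ or into two once-punctured irreducible manifolds. In each of these pieces, every properly embedded disk cuts off a ball, and every embedded sphere bounds a ball or is parallel to a boundary component. By pushing innermost disks across such balls, any embedded sphere in $M$ can be isotoped off $S_0$. It is therefore null-homotopic or isotopic to $S_0$.

By Theorem \ref{known} (i) and the remark, a sphere of area $\cA_0$ is homotopic to $S_0$, so $\cA(S_0)=\cA_0$. Thus every least area sphere homotopic to an embedding has area $\cA_0$, and Theorem \ref{known} (i) gives (i).
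\end{proof}

\section{Embeddedness in the universal cover}\label{universal}

In this section, $N$ is an orientable Riemannian three-manifold without boundary, not necessarily compact. We begin with the classical exchange along double curves.

\begin{lemma}\label{double}
Let $h$ be a self-transverse immersion into $N$ of a finite disjoint union of spheres, without triple points. By modifying it in an arbitrarily small neighborhood of its double curves, one can turn it into a system of spheres. The homology class modulo $2$ is unchanged, and the area increases by arbitrarily little.
\end{lemma}

\begin{proof}
Let $\gamma$ be a double curve. In a plane normal to $\gamma$ the two sheets form a cross. Since $N$ is orientable, the monodromy around $\gamma$ rotates the four arms of this cross. If the rotation were non-trivial, a neighborhood of $h^{-1}(\gamma)$ would contain a M\"obius band. So the monodromy is trivial, and $h^{-1}(\gamma)$ consists of two circles $\gamma_1,\gamma_2$, each mapped diffeomorphically onto $\gamma$.

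Cut along $\gamma_1$ and $\gamma_2$. There are two ways to reglue the sides of $\gamma_1$ to the sides of $\gamma_2$. After rounding, each of them removes $\gamma$ and leaves the other double curves unchanged. If $\gamma_1$ and $\gamma_2$ lie on different spheres, either choice produces two spheres. If they lie on the same sphere, they cut it into two disks and an annulus. One of the choices attaches each disk to the opposite end of the annulus, and produces a sphere. We conclude by induction on the number of double curves.
\end{proof}

\begin{prop}\label{uncross}
Let $f:S^2\to N$ be an immersion, let $V$ be an open set containing all its self-intersection points, and let $\epsilon>0$. There is a system of spheres $T$, homologous to $f$ modulo $2$, such that
$$T\setminus V=f(S^2)\setminus V,\qquad \Area(T)<\Area(f)+\epsilon.$$
\end{prop}

\begin{proof}
After a small perturbation in $V$, we may assume that $f$ has only transverse double curves and triple points.

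\emph{The tower.} Put $f_0=f$, and let $N_0$ be a compact regular neighborhood of $f_0(S^2)$. Given $f_j$ and $N_j$ with $H_1(N_j;\mathbb Z_2)\neq0$, take a connected double cover of $N_j$. Lift $f_j$ to a map $f_{j+1}$ into this cover, and let $N_{j+1}$ be a regular neighborhood of $f_{j+1}(S^2)$ in it.

The set
$$D_j=\{(x,y): x\neq y,\ f_j(x)=f_j(y)\}$$
is a compact one-manifold, and $D_{j+1}$ is a union of components of $D_j$. If $D_{j+1}=D_j$, the double cover has a section over $f_j(S^2)$. This is impossible, because $N_j$ retracts by deformation onto $f_j(S^2)$ and the cover is connected. So the process stops at some $m$, with $H_1(N_m;\mathbb Z_2)=0$.

Let $V_j$ be the preimage of $V$ under the natural local diffeomorphism $N_j\to N$, and give $N_j$ the pulled back metric. By descending induction we construct a system of spheres $T_j\subset\Int N_j$ with three properties: it is homologous to $f_j$ modulo $2$, it agrees with $f_j(S^2)$ outside $V_j$, and its area exceeds $\Area(f)$ by arbitrarily little.

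\emph{The top of the tower.} By Lefschetz duality, $H_2(N_m,\partial N_m;\mathbb Z_2)=0$. The exact sequence of the pair gives $H_1(\partial N_m;\mathbb Z_2)=0$, so $\partial N_m$ consists of spheres.

Put $Y=f_m(S^2)$. Since $H_1(N_m;\mathbb Z_2)=0$, every generic loop in $N_m$ crosses $Y$ an even number of times. We can therefore color the components of $N_m\setminus Y$ black and white, so that the two sides of $Y$ have different colors at every non-singular point. Let $G\subset V_m$ be a thin regular neighborhood of the singular set of $Y$. This set is a graph, so $\partial G$ can be taken to have arbitrarily small area. Define
$$T_m=(Y\setminus G)\cup(\text{closure of the black part of }\partial G).$$
This is a closed embedded surface. Modulo $2$, it differs from $Y$ by the boundary of the black part of $G$.

The union of $G$ with a thickening of $Y\setminus G$ is a regular neighborhood of $Y$. Its boundary is homeomorphic to $\partial N_m$, and so consists of spheres. Each component of $Y\setminus G$ has exactly one black side, so the union of the black components of this boundary is homeomorphic to $T_m$. Thus $T_m$ is a system of spheres with the three properties.

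\emph{The descent.} Given $T_{j+1}$, project it to $N_j$. We obtain an immersion of a union of spheres which is at most two-to-one. Its self-intersections lie in $V_j$, because $T_{j+1}$ agrees with $f_{j+1}(S^2)$ outside $V_{j+1}$ and $f$ has no self-intersection outside $V$. A small perturbation of $T_{j+1}$ in $V_{j+1}$ makes the projection self-transverse, and it still has no triple points. Lemma \ref{double} now gives $T_j$. Finally, take $T=T_0$.
\end{proof}

A minimal immersion need not be self-transverse. As in \cite{MY}, we therefore need a gain of area which does not shrink with the size of the perturbation.

\begin{lemma}\label{strict}
Let $\iota:S^2\to N$ be a minimal immersion with distinct sheets which is not an embedding. Then some system of spheres homologous to $\iota$ modulo $2$ has area less than $\Area(\iota)$.
\end{lemma}

\begin{proof}
Claim 2 of the Appendix provides a coordinate cylinder
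$$Z=\{(x,z)\in\mathbb R^2\times\mathbb R: |x|\leq2,\ |z|\leq h+1\}$$
in which the image of $\iota$ consists of $2k\geq4$ half-sheets meeting along the $z$-axis. Each half-sheet crosses each horizontal circle centered on the axis once, transversally. The claim also provides, between each pair of consecutive half-sheets, a triangular prism $W_i$ with an edge $\{0\}\times[-h,h]$. The prism meets the image of $\iota$ exactly in the union $P_i$ of its two faces along that edge, and for some $\delta>0$,
\begin{equation}\label{gain}
\Area(\partial W_i\setminus P_i)\leq\Area(P_i)-\delta,\qquad i=1,\dots,2k.
\end{equation}

For small $\eta>0$, let $Z_\eta=Z\cap\{|x|<\eta\}$. Proposition \ref{uncross}, with $V=N\setminus(Z\setminus Z_\eta)$, gives a system of spheres $T$ which agrees with the image of $\iota$ on $Z\setminus Z_\eta$ and satisfies $\Area(T)<\Area(\iota)+\eta$.

By the coarea formula, there is $t\in(-h,h)$ such that the disk $D=\{|x|\leq\eta,\ z=t\}$ is transverse to $T$, and the length of $T\cap D$ is bounded independently of $\eta$. This intersection consists of $k$ arcs and some closed curves. A simple closed curve of length $\ell$ in a Euclidean disk of radius $\eta$ encloses area at most $\eta\ell/2$. So surgery inside $Z_\eta$ removes all the closed curves, at a cost $O(\eta)$ in area. We still call the result $T$.

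An outermost arc of $T\cap D$ cuts off a disk $E\subset D$ whose interior misses $T$. Its endpoints lie on two consecutive half-sheets. Let $W_i$ be the prism between these. Cut a thin horizontal slab around $D$ along $T$, and let $E'$ be the piece containing $E$. Then
$$W=(W_i\setminus Z_\eta)\cup E'$$
is a ball. It meets $T$ in a disk contained in $\partial W$, namely the two faces $P_i\setminus Z_\eta$ joined by a band along the outermost arc. Replace this disk by its complement in $\partial W$. The result is a system of spheres isotopic to $T$. By \eqref{gain}, its area is at most $\Area(\iota)-\delta+O(\eta)$. This is less than $\Area(\iota)$ when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Let $f$ be a least area sphere homotopic to an embedding. Lifting the homotopy to the universal cover $\tilde M$, we get a lift $\tilde f$ homotopic to an embedded sphere $\tilde S$.

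We first show that every system of spheres $T\subset\tilde M$ homologous to $\tilde f$ modulo $2$ satisfies
\begin{equation}\label{minimal}
\Area(T)\geq\Area(f).
\end{equation}
Since $\tilde M$ is simply connected, $T$ and $\tilde S$ are the boundaries of regions $\Omega$ and $\Omega_0$. They are homologous modulo $2$, so after replacing $\Omega$ by its complement if necessary, $\Omega$ and $\Omega_0$ agree outside a compact set. Oriented as boundaries, $T$ and $\tilde S$ are then homologous over $\mathbb Z$. Joining the components of $T$ by arcs gives a map of $S^2$ with area $\Area(T)$, which is constant if $T$ is empty. By the Hurewicz theorem, this map is homotopic to $\tilde f$ up to orientation. Projecting it to $M$ proves \eqref{minimal}.

Now write $\tilde f=\iota\circ p$ as in \eqref{factor}, and let $d$ be the number of sheets of $p:S^2\to F$. If $d$ is even, then $\tilde f$ is null-homologous modulo $2$, and the empty system contradicts \eqref{minimal}. This covers the case where $F$ is a projective plane, since $p$ then factors through its double cover.

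So $d$ is odd, $F$ is a sphere, and $\iota$ is homologous to $\tilde f$ modulo $2$. Proposition \ref{uncross} and \eqref{minimal} give $\Area(\iota)\geq\Area(f)=d\Area(\iota)$, so $d=1$. By Lemma \ref{strict} and \eqref{minimal}, $\iota$ is an embedding. Hence so is $\tilde f$.
\end{proof}

\section{Appendix}

We give here the two local constructions used above.

\medskip
\textbf{Claim 1:} In the setting of Section \ref{proofmain}, there is a metric $g_1$ on $M$ satisfying (M1) and (M2).

\begin{proof}[Proof of Claim 1]
For $e=\lambda,e_a,e_b$ respectively, put $w_e=1,5,6$ and $m_e=2,1,1$. Let $p_e$ be the projection of the tube around $e$ onto $D^2$. The immersion $\varphi$ crosses $e$ transversally $m_e$ times. Since the tube is thin, its preimage under $\varphi$ consists of $m_e$ disks, and $p_e\circ\varphi$ maps each of them diffeomorphically onto $D^2$.

Let $\psi\geq0$ be a smooth function with compact support in the interior of $D^2$ and with integral one. On the tube around $e$, consider the non-negative symmetric tensor
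$$h_e=w_e\,p_e^*\big(\psi\,(dx^2+dy^2)\big).$$
Extend $h_e$ smoothly to $M$ by prolonging the tube slightly into $M\setminus X$ and cutting off there. Fix any metric $g_0$, and put
$$g_1=s\,g_0+\sum_e h_e,\qquad s>0.$$
As $s\to0$, the area of $\varphi$ tends to $\sum_e w_em_e=13$. So (M1) holds for small $s$.

Let $f:S^2\to M\setminus K$ be smooth, and let $n_e(q)$ be the number of points sent by $f$ to the arc $p_e^{-1}(q)$. The tubes are disjoint and $g_1\geq h_e$, so the area formula gives
$$\Area(f)\geq\sum_e w_e\int_{D^2}\psi(q)\,n_e(q)\,dq.$$
By Sard's theorem, for each $e$ there is a regular value $q$ of $p_e\circ f$ at which $n_e(q)$ is at most the corresponding integral. This proves (M2).
\end{proof}

\textbf{Claim 2:} Let $\iota:S^2\to N$ be a minimal immersion with distinct sheets which is not an embedding. Then there are a cylinder $Z$ and prisms $W_i$ as described in the proof of Lemma \ref{strict}.

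\begin{proof}[Proof of Claim 2]
Two distinct minimal sheets which meet do so along a union of arcs, and their points of tangency are isolated \cite[Chapter 7]{CM}. So the set $J$ of points lying on at least two sheets, no two of them tangent there, is non-empty.

We select a point of $J$ as in \cite{Song}. Let $y\in J$ lie on the least possible number $k\geq2$ of sheets. Near $y$ only these $k$ sheets are present, and they are pairwise transverse. A nearby point on two of them belongs to $J$, and hence lies on all $k$. So the sheets meet along one common smooth arc.

Choose coordinates $(x,z)$ centered at $y$, in which this arc is the $z$-axis and the metric is Euclidean at the origin. Under dilations, the rescaled metric converges smoothly to the Euclidean one, and the sheets converge smoothly to $k$ distinct planes through the axis. These planes form $2k$ sectors, with angles $\theta_i<\pi$.

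In the $i$-th sector, take the horizontal isosceles triangle with apex at the origin and with two unit sides on the bounding half-planes. Consider its product with $[-h,h]$. The two faces along the axis have total area $4h$. The other three faces have total area
$$4h\sin(\theta_i/2)+\sin\theta_i.$$
Fix $h$ so large that this is less than $4h$ for every $i$.

After a sufficiently large dilation, the sheets are as close to the planes in $Z$ as we wish, in the $C^1$ sense, and they contain the axis. Each half-sheet then crosses each horizontal circle centered on the axis once, transversally. Let $W_i$ be the part of the $i$-th curved sector cut off by the planes of the other three faces of the Euclidean prism. The strict inequalities between the areas persist, and this gives \eqref{gain}.
\end{proof}

\end{document}
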